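\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\RZ}{\mathrm{RZ}}
\newcommand{\Or}{\mathrm{Or}}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\BBir}{\mathrm{BBir}}
\newcommand{\BCr}{\mathrm{BCr}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The parity of birational permutations in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
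\maketitle

\begin{abstract}
Let $q\geq4$ be a power of two, and let $X$ be a smooth projective variety over $\F_q$ whose structure sheaf has no higher cohomology. We prove that every birational permutation of $X$ is even if $\dim X\leq5$. In particular, for $2\leq n\leq5$, the bijective Cremona transformations of $\PP^n$ induce exactly the alternating group. In arbitrary dimension we prove evenness for automorphisms, for bijective Cremona transformations of bounded degree over all large fields, and for all birational permutations if local uniformization holds. The proofs combine a trace formula on the symmetric square with the cohomology of Riemann--Zariski spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective variety over $k=\F_q$. A birational self-map $g$ of $X$ is a \emph{birational permutation} when neither $g$ nor $g^{-1}$ has a $k$-point of indeterminacy. These maps form a group $\BBir(X)$ acting on the finite set $X(k)$. For $X=\PP^n$ the group is written $\BCr_n(k)$. Can such a map act as an odd permutation?

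For odd $q$ and $n\geq2$, Cantat \cite{Can09} showed that $\BCr_n(\F_q)$ induces every permutation. For $q=2^m\geq4$, Asgarli, Lai, Nakahara and Zimmermann \cite{ALNZ22} proved that $\BCr_2(\F_q)$ induces exactly the alternating group. Genevois, Lonjou and Urech \cite{GLU21} obtained evenness on all smooth projective rational surfaces. Both arguments rely on generators of the plane Cremona group. We use a cohomological method instead, which applies in higher dimensions and to irrational varieties.

\begin{thm}\label{thm:main}
Let $q=2^m\geq4$, and let $X$ be a smooth projective variety over $\F_q$ with $H^i(X,\cO_X)=0$ for all $i>0$. If $\dim X\leq5$, then every birational permutation of $X$ is even. For $2\leq n\leq5$, the group $\BCr_n(\F_q)$ induces exactly the alternating group of $\PP^n(\F_q)$.
\end{thm}

The hypothesis on $X$ holds for geometrically rational varieties and for Fano complete intersections. It cannot be omitted, by \cite[Example~4.1]{ALNZ22}. The conclusion also fails for $\PP^2$ over every other finite field \cite[Theorem~2.1]{ALNZ22}.

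The next two results have no restriction on the dimension. The \emph{graph} of a birational map is always taken to be closed. We say that a function field has \emph{local uniformization} if, for each model $W$ and each valuation centered on $W$, some modification of $W$ is smooth at the center.

\begin{thm}\label{thm:anydim}
Let $q=2^m\geq4$, and let $X$ be a smooth projective variety over $\F_q$ with $H^i(X,\cO_X)=0$ for all $i>0$. An element $g\in\BBir(X)$ is even in each of the following cases:
\begin{itemize}[itemsep=0pt]
\item the singular locus of the graph of $g$ has dimension at most one, as happens for automorphisms;
\item the graph of $g$ has a projective resolution of singularities;
\item the function field of $X$ has local uniformization.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:large}
For all $n$ and $d$ there is an integer $m_0$ such that, for $m\geq m_0$, every element of $\BCr_n(\F_{2^m})$ of degree at most $d$ is even.
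\end{thm}

Behind these statements is a character of the whole group of birational self-maps. For a variety $W$, let
\begin{equation}\label{eq:K}
\cK_W=\varinjlim_{\rho\colon W'\to W}R\rho_*\cO_{W'},
\end{equation}
where $\rho$ runs over the modifications of $W$. Call a birational map between smooth projective varieties \emph{coherent} if $\cK_W$ has coherent cohomology, where $W$ is its graph. We show in Proposition~\ref{prop:coherent} that the maps in Theorems~\ref{thm:main} and~\ref{thm:anydim} are coherent.

\begin{thm}\label{thm:character}
Let $q=2^m\geq4$. For every smooth projective variety $X$ over $k=\F_q$ there is a homomorphism $\varepsilon_X\colon\Bir(X)\to(k,+)$ with the following properties.
\begin{enumerate}[label=\textup{(\arabic*)},itemsep=0pt]
\item If $h\colon X\dashrightarrow X'$ is birational, then $\varepsilon_{X'}(hgh^{-1})=\varepsilon_X(g)$.
\item If $g\in\BBir(X)$ is coherent, then $\varepsilon_X(g)$ is $0$ when $g$ is even and $1$ when $g$ is odd.
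\item If $R\Gamma(X,\cO_X)=k$, then $\varepsilon_X=0$.
\end{enumerate}
\end{thm}

Thus, on arbitrary smooth projective varieties of dimension at most five, birationally conjugate birational permutations have the same parity. For surfaces this is \cite[Theorem~1.2]{ALNZ22}. The idea of extending parity to all birational maps appears, for the plane, in \cite{GLU21}.

We count inversions on the symmetric square of $X$, as in Berlekamp's discriminant \cite{Ber76}. The count is computed by a refinement of the coherent trace formula modulo $p$ \cite{Ful78}, in which numbers are replaced by torsors. Deriving fixed point formulas from the functoriality of categorical traces is a known method; see \cite{HSS17,KP20}.

\begin{rmk}
We do not prove that $\BCr_n(\F_q)$ acts evenly for all $n\geq6$ and all $q=2^m\geq4$. The only missing input is the coherence of $\cK_W$. It would follow from local uniformization, which is expected in every dimension. Our unconditional results use resolution of singularities only up to dimension three \cite{CP19}.
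\end{rmk}

\subsubsection*{Organization of the paper}
Section~\ref{sec:RZ} studies $\cK_W$ and gives the criteria for coherence. Section~\ref{sec:trace} sets up the trace formula. In Section~\ref{sec:parity} we apply it to symmetric squares and prove Theorems~\ref{thm:main}, \ref{thm:anydim} and~\ref{thm:character}. Section~\ref{sec:large} proves Theorem~\ref{thm:large}.

\section{Cohomology of Riemann--Zariski spaces}\label{sec:RZ}

A \emph{variety} is an integral quasi-projective scheme over a perfect field. A \emph{modification} is a projective birational morphism of varieties. A complex is \emph{coherent} if it has bounded coherent cohomology.

For a domain $A$, let $\RZ(A)$ be the spectral space of valuation rings of $\mathrm{Frac}(A)$ containing $A$. It carries the sheaf $\cO^+$ whose stalk at $V$ is $V$. Put $\cK(A)=R\Gamma(\RZ(A),\cO^+)$. For a variety $W$ these spaces glue to $\RZ(W)$, the inverse limit of the modifications of $W$.

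Cohomology commutes with cofiltered limits of spectral spaces, so the complex $\cK_W$ of \eqref{eq:K} is the derived direct image of $\cO^+$. It has quasi-coherent cohomology in degrees $0,\dots,\dim W$. It commutes with restriction to open subsets and is functorial for dominant morphisms. For a modification $\rho\colon W'\to W$ we have $R\rho_*\cK_{W'}=\cK_W$. The same continuity shows that, for domains $A\subset B$, the restriction map $\psi\colon\RZ(B)\to\RZ(A)$ satisfies
\begin{equation}\label{eq:stalk}
(R\psi_*\cO^+)_V=\cK(VB),
\end{equation}
where $VB$ is the subring of $\mathrm{Frac}(B)$ generated by $V$ and $B$.

\subsection{Smooth varieties}

The results of this subsection are algebraic counterparts of vanishing theorems of Bartenwerfer \cite{Bar79} and van der Put \cite{vdP82}. Related statements appear in \cite{CR11,Hub21,MRS26}. We include proofs of the versions we need, without claiming priority.

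\begin{lemma}\label{lem:line}
For every valuation ring $V$ we have $\cK(V[t])=V[t]$.
\end{lemma}

\begin{proof}
Let $L=\mathrm{Frac}(V)$, and let $\mathcal Z$ be the space of valuation rings of $L(t)$ containing $V$. It is the limit of the integral schemes $Y$ that are projective and birational over $\PP^1_V$. These are flat, finitely presented curves over $V$. Let $\cO^+(r)\subset L(t)$ be the pullback of $\cO(r\cdot\infty)$. Then $H^i(\mathcal Z,\cO^+(r))=0$ for $i\geq2$. We claim that $H^1(\mathcal Z,\cO^+(-1))=0$.

Suppose first that $L$ is algebraically closed. By \cite[Theorem~1.5]{Tem10}, a flat finitely presented curve with semistable generic fiber has a semistable modification after an alteration of the base. An alteration of $\Spec V$ has a section, so the semistable $Y$ are cofinal. A geometric fiber of such a $Y$ is a tree of projective lines. The pullback of $\cO(-1)$ has degree $-1$ on one component and degree $0$ on the others. It has no sections and has Euler characteristic zero. Hence $R\Gamma(Y,\cO(-1))=0$, which proves the claim in this case.

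In general, extend $V$ to a valuation ring $\bar V$ of $\bar L$, and define $\bar{\mathcal Z}$ accordingly. The map $\bar{\mathcal Z}\to\mathcal Z$ is surjective, since all extensions to $\bar L$ of a valuation of $L$ are conjugate. The constant sheaf $L(t)$ is flasque, so a class in $H^1(\mathcal Z,\cO^+(-1))$ comes from a section $s$ of $L(t)/\cO^+(-1)$. The valuation rings containing $L$ form the curve $\PP^1_L$, where $H^1(\cO(-1))=0$. After changing $s$ by a rational function, we may thus assume that it vanishes on $\PP^1_L$. By the first case, the pullback of $s$ to $\bar{\mathcal Z}$ is the image of an element of $\bar L(t)$. That element lies in $H^0(\PP^1_{\bar L},\cO(-1))=0$. Surjectivity now gives $s=0$, and the claim follows.

The sequences $0\to\cO^+(r-1)\to\cO^+(r)^{\oplus2}\to\cO^+(r+1)\to0$ give $H^1(\mathcal Z,\cO^+(r))=0$ for all $r\geq-1$. Taking the colimit over $r$ shows that $\cK(V[t])$ has no higher cohomology. Its $H^0$ is $V[t]$ because this ring is normal.
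\end{proof}

\begin{prop}\label{prop:smooth}
If $X$ is a smooth variety, then $\cK_X=\cO_X$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:line} and \eqref{eq:stalk} give $\cK(A[t])=\cK(A)[t]$ for every domain $A$. Hence $\cK(A)=A$ when $A$ is a polynomial ring over the ground field. Let $B$ be a domain \'etale over such an $A$. For $V\in\RZ(A)$, the ring $VB=V\otimes_AB$ is \'etale over $V$, so its local rings are valuation rings. Thus $\RZ(VB)=\Spec VB$ and $\cK(VB)=V\otimes_AB$. By \eqref{eq:stalk} and the flatness of $B$, we get $\cK(B)=\cK(A)\otimes_AB=B$. The spectra of such rings $B$ cover $X$.
\end{proof}

\subsection{Coherence on the graph}

Let $W\subset X_1\times X_2$ be the graph of a birational map between smooth projective varieties, with projections $\pi_1,\pi_2$. Proposition~\ref{prop:smooth} gives
\begin{equation}\label{eq:push}
R\pi_{i*}\cK_W=\cO_{X_i}\qquad(i=1,2).
\end{equation}
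Having two such projections is what takes us two dimensions beyond the range of resolution.

\begin{lemma}\label{lem:curve}
If $\cK_W$ is coherent outside a closed subset $\Sigma$ of dimension at most one, then it is coherent.
\end{lemma}

\begin{proof}
Let $\pi=\pi_i$, and let $U\subset X_i$ be an open set over which $\Sigma$ is finite. We show that $\cK_W$ is coherent on $\pi^{-1}(U)$. Each $\cH^j=\cH^j(\cK_W)$ has a coherent subsheaf whose quotient $\mathcal Q^j$ is supported on $\Sigma$. Over $U$, the functor $\pi_*$ is exact and faithful on quasi-coherent sheaves supported on $\Sigma$, and their higher direct images vanish. So $R^a\pi_*\cH^j$ is coherent on $U$ for $a>0$. The Leray spectral sequence and \eqref{eq:push} then show that $\pi_*\cH^j$, and hence $\pi_*\mathcal Q^j$, is coherent on $U$. Write $\mathcal Q^j$ as the union of its coherent subsheaves. Their direct images stabilize over $U$, so they stabilize over $\pi^{-1}(U)$.

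Apply this to both projections, taking for $U$ the complement of a finite set $E_i\subset X_i$. We find that $\cK_W$ is coherent outside the finite set $\Sigma\cap(E_1\times E_2)$. Repeat the argument with this finite set and $U=X_1$.
\end{proof}

\begin{prop}\label{prop:coherent}
The complex $\cK_W$ is coherent in each of the following cases:
\begin{enumerate}[label=\textup{(\arabic*)},itemsep=0pt]
\item $W$ has a projective resolution of singularities;
\item the singular locus of $W$ has dimension at most one;
\item $\dim W\leq5$;
\item the function field of $W$ has local uniformization.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $\rho\colon W'\to W$ is a resolution, then $\cK_W=R\rho_*\cO_{W'}$ by Proposition~\ref{prop:smooth}.

(2) Combine Proposition~\ref{prop:smooth} with Lemma~\ref{lem:curve}.

(3) By \cite[Theorem~1.1]{CP19}, a reduced excellent affine scheme of dimension at most three has a projective resolution. Apply this to $\Spec\cO_{W,\xi}$ for a point $\xi$ of codimension at most three. The resolution spreads out to a neighborhood of $\xi$, on which $\cK_W$ is coherent as in (1). Hence $\cK_W$ is coherent outside a closed set of codimension at least four, and Lemma~\ref{lem:curve} applies.

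(4) We prove by induction on $j$ that $\cH^j(\cK_W)$ is coherent for every model $W$ of the function field. For $j=0$ this sheaf is the normalization of $\cO_W$. Let $j>0$. As $\RZ(W)$ is quasi-compact, it is covered by the preimages of the smooth loci $U_\nu$ of finitely many modifications. Let $\rho\colon W'\to W$ dominate these modifications. The edge map
\[
\cH^j(\cK_W)\longrightarrow\rho_*\cH^j(\cK_{W'})
\]
is zero, because over the preimage of $U_\nu$ it factors through $\cH^j(\cK_{U_\nu})=0$. So $\cH^j(\cK_W)$ is a quotient of $R^j\rho_*(\tau_{<j}\cK_{W'})$, which is coherent by induction.
\end{proof}

\section{A trace formula with values in torsors}\label{sec:trace}

From now on $k=\F_q$ with $q=2^m\geq4$, schemes are quasi-projective over $k$, and $F$ is the $q$-power Frobenius. Let $D(S)$ be the $k$-linear stable $\infty$-category of coherent complexes on $S$. We write formulas in the language of dg categories. No signs occur in characteristic two.

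\subsection{Hochschild homology twisted by Frobenius}

Let $\HH(S)$ be the Hochschild complex of $D(S)$ with coefficients in the bimodule $\mathrm{RHom}(-,F_*-)$, graded cohomologically. It is spanned by cyclically composable strings $a_0\otimes a_1\otimes\dots\otimes a_r$, where $a_0$ belongs to the bimodule and the other $a_i$ are morphisms. Such a string has degree $\sum\deg a_i-r$. Since $F_*$ commutes with direct images and with restriction, $\HH$ is covariant for proper morphisms and contravariant for open immersions.

\begin{prop}\label{prop:HH}
The closed immersion $S(k)\to S$ induces an equivalence $k^{S(k)}\simeq\HH(S)$. If $S$ is smooth, the projection to the factor indexed by $z$ is induced by the derived fiber functor at $z$.
\end{prop}

\begin{proof}
Let $Z\subset S$ be closed with complement $U$, and let $D_Z(S)$ be the category of complexes supported on $Z$. The localization sequence $D_Z(S)\to D(S)\to D(U)$ is compatible with $F_*$. Traces of endofunctors are additive in localization sequences \cite[\S3]{HSS17}, so we get a fiber sequence of Hochschild complexes.

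By the Artin--Rees lemma, $D_Z(S)=\varinjlim_rD(Z_r)$, where $Z_r$ is defined by the $r$-th power of the ideal of $Z$. Put $r'=\lceil r/q\rceil$ and let $i\colon Z_{r'}\to Z_r$ be the inclusion. The Frobenius of $Z_r$ factors as $i\phi$, and $\phi i$ is the Frobenius of $Z_{r'}$. Thus $i_*\colon\HH(Z_{r'})\to\HH(Z_r)$ is the cyclic invariance equivalence between the traces of $\phi_*i_*$ and $i_*\phi_*$. Hochschild complexes commute with filtered colimits, so we obtain a fiber sequence
\[
\HH(Z)\longrightarrow\HH(S)\longrightarrow\HH(U).
\]

If $U=\Spec A$ is smooth, then $\HH(U)=A\otimes^L_{A\otimes A}F_*A$. This is supported on the intersection of the diagonal with the graph of $F$, and so vanishes when $U(k)=\emptyset$. Noetherian induction gives $\HH(S)=0$ whenever $S(k)=\emptyset$. Taking $Z=S(k)$ proves the first assertion.

Now let $S$ be smooth. The fiber functor at $z$ kills the generators attached to the other points. It sends the generator attached to $z$ to the trace of $F$ on $\mathrm{Tor}_*^{\cO_{S,z}}(k,k)=\bigwedge^*(\mathfrak m_z/\mathfrak m_z^2)$, which is $1$.
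\end{proof}

Under this equivalence, direct image is summation over fibers and restriction is projection. All the complexes involved lie in degree zero, so these identifications involve no choices.

\subsection{Systems and their torsors}

A \emph{diagram} on $S$ consists of quasi-coherent complexes $M_1,M_2$ and closed maps $\iota,\theta\colon M_2\to M_1$ of degrees $0,1$. A \emph{system} is a diagram together with closed maps $\alpha,\beta\colon M_1\to F_*M_2$ of degrees $1,2$, and homotopies $h_1,h_2$ satisfying
\[
dh_1=\theta\alpha+\iota\beta,\qquad dh_2=\alpha\theta+\beta\iota.
\]
We call $(\alpha,\beta,h_1,h_2)$ the \emph{operators} of the system. The system $M$ is \emph{coherent} if $M_1$ and $M_2$ are. In that case
\[
c(M)=\alpha\otimes\theta+\beta\otimes\iota+h_1+h_2
\]
is a cocycle of degree one in $\HH(S)$. By Proposition~\ref{prop:HH}, its primitives modulo coboundaries form a torsor $T(M)$ under $k^{S(k)}$. Let $T_z(M)$ be the $k$-torsor obtained by projecting to the factor $z$.

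A coherent system is the same as a morphism to $(D(S),\mathrm{RHom}(-,F_*-))$ from a universal pair. This pair consists of the category with two objects and arrows $\iota,\theta$, and the dg bimodule freely generated by the operators. The cocycle $c(M)$ is the image of a universal cocycle. The functoriality of Hochschild complexes therefore gives the following identifications, compatible with composition and with one another. Sums of torsors are contracted products.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T:equiv} An equivalence of coherent systems induces an isomorphism of torsors, which depends only on its homotopy class.
\item\label{T:push} For a proper morphism $\pi\colon S\to S'$ we have $T_{z'}(R\pi_*M)\cong\sum_{z\in S(k),\,\pi(z)=z'}T_z(M)$. In particular, $T(R\Gamma M)\cong\sum_zT_z(M)$ if $S$ is projective.
\item\label{T:open} $T_z(M)\cong T_z(M|_U)$ for every open set $U$ containing $z$.
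\item\label{T:fiber} If $S$ is smooth, $T_z(M)$ is the torsor of the derived fiber of $M$ at $z$.
\item\label{T:cyclic} Let $b\colon M'\to M$ be a morphism of coherent diagrams. Let $\mu$ be operators from $M$ to $F_*M'$, that is, maps $\alpha,\beta\colon M_1\to F_*M_2'$ with homotopies as above. Then $b\mu$ and $\mu b$ make $M$ and $M'$ into systems, and $T(M')\cong T(M)$.
\end{enumerate}
The last isomorphism is obtained by applying to the universal cocycle the standard homotopy
\begin{equation}\label{eq:insert}
a_0\otimes\dots\otimes a_r\longmapsto\sum_{i=0}^r\mu(a_0)\otimes a_1\otimes\dots\otimes a_i\otimes b\otimes a_{i+1}\otimes\dots\otimes a_r.
\end{equation}
When $b$ is an equivalence of systems, this formula describes \ref{T:equiv}.

\subsection{Systems attached to involutions}\label{sub:inv}

Let $B$ be a $k$-algebra with an involution $\sigma$, and let $I$ be the ideal generated by all $b+\sigma b$. These generators are invariant, so $(1+\sigma)I^r\subset I^{r+1}$. Give $B[\theta]$ the differential $(1+\sigma)\theta$, with $\deg\theta=1$, and consider the subcomplexes
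\[
M_j(B)=\bigoplus_{i\geq0}I^{j+i}\,\theta^i.
\]
Let $\iota\colon M_2(B)\to M_1(B)$ be the inclusion, and let $F$ act on coefficients. Since $q\geq4$, we have $q(1+i)\geq4+i$, so $F$ maps $M_1(B)$ into $M_4(B)$. This is where $q\neq2$ is used. Hence
\[
\alpha=\theta F,\qquad\beta=\theta^2F,\qquad h_1=h_2=0
\]
define a system $M(B)$ over the ring of invariants $B^\sigma$.

For double covers we need a variant that commutes with base change. Let $\cE$ be an $\cO_S$-algebra, locally free of rank two, with its involution $\sigma(e)=e+\mathrm{Tr}(e)$. Put $\ell=\cE/\cO_S$. The trace induces a map $s\colon\ell\to\cO_S$. In the construction above, make these replacements:
\begin{itemize}[itemsep=0pt]
\item $I^r$ by $\cE\otimes\ell^r$, and the inclusions $I^{r+1}\subset I^r$ by $s$;
\item $1+\sigma$ by the composite $\cE\otimes\ell^r\to\ell^{r+1}\to\cE\otimes\ell^{r+1}$;
\item $F$ by the $q$-th power map of the algebra $\bigoplus_r\cE\otimes\ell^r$.
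\end{itemize}
The congruence $e^q\equiv\mathrm{Tr}(e)^{q-1}e$ modulo $\cO_S$ shows that $F$ is again a chain map. We obtain a system $L(\cE)$ whose $j$-th complex is a resolution of $\ell^j$. It agrees with $M(\cE)$ when $s$ is injective. If $\cE$ is \'etale, both complexes are $\cE[\theta]$ and $\iota=1$.

Up to isomorphism there are three $k$-algebras of dimension two. The next lemma shows that our torsors single out the split one.

\begin{lemma}\label{lem:three}
The exchange of the factors of $k\times k$ acts on $T(L(k\times k))$ as translation by $1$. For $\cE=\F_{q^2}$ and $\cE=k[x]/(x^2)$, all automorphisms of $\cE$ act trivially on $T(L(\cE))$.
\end{lemma}

\begin{proof}
The automorphism group of $k[x]/(x^2)$ is $k^*$. It has odd order, so it has no nonzero homomorphism to $(k,+)$.

In the other two cases $\cE$ is free of rank one over $\Lambda=k[\sigma]=k[\epsilon]/(\epsilon^2)$, where $\epsilon=1+\sigma$. Both complexes are $C=\Lambda[\theta]$ with differential $\epsilon\theta$. We have $F=1$ on $k\times k$ and $F=\sigma$ on $\F_{q^2}$. In the normalized Hochschild complex of $\End(C)$, the cocycle is $F\theta\otimes\theta$. By \eqref{eq:insert}, $\sigma$ acts as translation by the class of
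\[
u\theta\otimes\sigma\otimes\theta+u\theta\otimes\theta\otimes\sigma,\qquad u=\sigma^{-1}F.
\]

To evaluate this class, contract $C$ onto its cohomology $k\epsilon$. On the basis $\theta^i,\epsilon\theta^i$, define $p\colon C\to k$ by $p(\epsilon)=1$ and $\eta\colon C\to C$ by $\eta(\epsilon\theta^{i+1})=\theta^i$, with all other values zero. Homotopy transfer gives a unital $A_\infty$-equivalence $\End(C)\to k$ with components $p(a_1\eta a_2\cdots\eta a_r\epsilon)$. The induced map on Hochschild homology sums these expressions over the cyclic rotations of a string. Our class is therefore
\[
\sum p(a\,\eta\,a'\,\eta\,a''\epsilon),
\]
where $(a,a',a'')$ runs over the six orderings of $(u\theta,\theta,\sigma)$. As $\eta$ vanishes in degree zero, only the terms with $a=\sigma$ can contribute. For them $\eta(a''\epsilon)=1$. Moreover $\eta(\theta)=0$, while $\eta(u\theta)$ is the coefficient of $\epsilon$ in $u$. Since $p(\sigma)=1$, the sum equals that coefficient. It is $1$ if $F=1$ and $0$ if $F=\sigma$.
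\end{proof}

Fix once and for all an element in each of these three torsors. If $\cE$ is isomorphic to $\F_{q^2}$ or to $k[x]/(x^2)$, then $T(L(\cE))$ receives a \emph{distinguished element}, independent of the isomorphism.

Now let $\cE$ be \'etale of rank two over an arbitrary $S$. Call $z\in S(k)$ \emph{inert} if the fiber $\cE_z$ is a field. An object $N\in D(S)$ with a map $\phi\colon N\to F_*N$ gives a coherent system $N\otimes L(\cE)$.

\begin{lemma}\label{lem:inert}
At each inert point $z$, the torsor $T_z(N\otimes L(\cE))$ has a distinguished element. These elements are preserved by
\begin{itemize}[itemsep=0pt]
\item isomorphisms of $(S,\cE,N,\phi)$, and restriction to open sets;
\item \ref{T:push}, when $\cE$ is pulled back from $S'$;
\item \ref{T:cyclic}, when $b$ and $\mu$ are induced by maps $b_N\colon N'\to N$ and $\mu_N\colon N\to F_*N'$.
\end{itemize}
\end{lemma}

\begin{proof}
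Tensoring with $L(\cE)$ and taking the shuffle product with the universal cocycle defines a chain map $u_S\colon\HH(S)\to\HH(S)[1]$ with $u_S(\phi)=c(N\otimes L(\cE))$. It is natural for open restrictions. By the projection formula, it is also natural for proper morphisms along which $\cE$ is pulled back.

Apply this to $S(k)\to S$. By Proposition~\ref{prop:HH}, $u_S$ is naturally the direct sum of the maps $k\to k[1]$ given by the cocycles $c(L(\cE_z))$. If $z$ is inert, the distinguished element of $T(L(\cE_z))$ is a null-homotopy of the $z$-th map. Evaluating it on $\phi$ gives the required element.

The null-homotopies are preserved by all isomorphisms of fibers, which proves the first two compatibilities. For the third, the homotopy \eqref{eq:insert} is $u_S(\mu_N\otimes b_N)$, and the boundary of $\mu_N\otimes b_N$ is $\mu_Nb_N+b_N\mu_N$.
\end{proof}

\section{Birational invariance of parity}\label{sec:parity}

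We now attach a system to every variety. Its cohomology will be a birational invariant of smooth projective varieties, and its local torsors will count inversions. We assume that our varieties have positive dimension, as the theorems are trivial otherwise.

\subsection{The system of a symmetric square}

For a variety $W$, let $\sigma$ exchange the factors of $W\times W$, and put $S_W=(W\times W)/\sigma$. Let $S_W^\circ$ be the complement of the image of the diagonal. Over $S_W^\circ$, the quotient map is given by an \'etale algebra $\cE_W$ of rank two. A morphism of varieties and the induced morphism of symmetric squares are denoted by the same letter.

For a $k$-algebra $A$ put $B=A\otimes_kA$, so that $I$ is the ideal of the diagonal. Let $\fa_1=(1+\sigma)B$ and $\fa_2=I/\fa_1$. There are exact sequences of $B^\sigma$-modules, natural in $A$:
\begin{equation}\label{eq:four}
\begin{aligned}
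&0\to B^\sigma\to B\to\fa_1\to0, &\qquad &0\to\fa_1\to B^\sigma\to A\to0,\\
&0\to I\to B\to A\to0, &&0\to\fa_1\to I\to\fa_2\to0.
\end{aligned}
\end{equation}
The second uses the ring isomorphism $A\to B^\sigma/\fa_1$, $a\mapsto a\otimes a$, which is checked on a basis of $A$. These modules define coherent sheaves on $S_W$.

\begin{lemma}\label{lem:exact}
If $A$ is smooth or is a polynomial algebra, then $M_j(B)$ is a resolution of $\fa_j$ for $j=1,2$.
\end{lemma}

\begin{proof}
We first show that every $M_j(B)$ is exact in positive degrees. For $A=k[x_1,\dots,x_n]$, write $B=k[x,y]$ with $I=(y)$ and $\sigma(x_\nu)=x_\nu+y_\nu$. The complex $M_j/M_{j+1}$ is the part of $y$-degree at least $j$ of $k[x,y]$, with differential $\sum y_\nu\,\partial/\partial x_\nu$. For one variable, the cohomology of $k[x,y]$ is $k[x^2]$, in $y$-degree zero. By the K\"unneth formula it lies in $y$-degree zero for every $n$. Hence $M_j/M_{j+1}$ is exact in positive degrees. So is $M_j$, since the filtration is finite in each total degree in $(x,y)$.

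Infinitely many variables are handled by a filtered colimit. For smooth $A$, exactness is clear off the diagonal. At a point of the diagonal it follows from the polynomial case by extending scalars and completing.

The composite $A\cong B^\sigma/\fa_1\to B/I=A$ is squaring, which is injective. Thus $H^0(M_1)=I^\sigma=\fa_1$. Finally, exactness of $M_1$ in degree one shows that $1+\sigma$ identifies $\fa_2$ with $(I^2)^\sigma=H^0(M_2)$.
\end{proof}

For singular varieties we use the left derived version of this construction.

\begin{prop}\label{prop:system}
Every variety $W$ has a coherent system $\bM(W)$ on $S_W$ with underlying complexes $\fa_1,\fa_2$. A morphism $\rho\colon W'\to W$ induces functorially a map $\bM(W)\to R\rho_*\bM(W')$. There is a natural map $\bM(W)\to M(\cO_{W\times W})$, which is an equivalence over $S_W^\circ$ and over $S_U$ for every smooth open $U\subset W$.
\end{prop}

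\begin{proof}
Let $P_\bullet\to A$ be the standard simplicial resolution by polynomial algebras. The realization of $M(P_\bullet\otimes P_\bullet)$ is a system over the simplicial ring $(P_\bullet\otimes P_\bullet)^\sigma$, functorial in $A$. By Lemma~\ref{lem:exact}, its complexes are $\fa_j(P_\bullet)$.

The map $P_\bullet\to A$ is a homotopy equivalence of simplicial vector spaces, and $B$, $B^\sigma$, $\fa_1$ are functors of the vector space $A$. Hence $(P_\bullet\otimes P_\bullet)^\sigma\simeq B^\sigma$ and $\fa_1(P_\bullet)\simeq\fa_1(A)$. By \eqref{eq:four}, also $\fa_2(P_\bullet)\simeq\fa_2(A)$. We thus have a system over $B^\sigma$ with the required complexes, together with a map to $M(B)$.

The sets $S_U$, for $U\subset W$ affine open, cover $S_W$ and are closed under finite intersections. The systems glue by functoriality, because $\fa_1$ and $\fa_2$ do. The assertion about equivalences is clear over $S_W^\circ$, and follows from Lemma~\ref{lem:exact} for smooth $U$.
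\end{proof}

Define
\[
\bM_\infty(W)=\varinjlim_{\rho\colon W'\to W}R\rho_*\bM(W'),
\]
over all modifications. This commutes with restriction to open subsets of $W$, and $R\rho_*\bM_\infty(W')=\bM_\infty(W)$. Over the preimage of $S_W^\circ$ we have $\cE_{W'}=\rho^*\cE_W$. Therefore
\begin{equation}\label{eq:product}
\bM_\infty(W)|_{S_W^\circ}\simeq N_W\otimes L(\cE_W),\qquad N_W=\varinjlim R\rho_*\cO_{S_{W'}}|_{S_W^\circ}.
\end{equation}

\begin{prop}\label{prop:limit}
\begin{enumerate}[label=\textup{(\arabic*)},itemsep=0pt]
\item If $\cK_W$ is coherent, then so is $\bM_\infty(W)$.
\item If $W$ is smooth, then $\bM(W)\to\bM_\infty(W)$ is an equivalence.
\item If $W$ is projective and $R\Gamma(W,\cO_W)=k$, then $R\Gamma\bM(W)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply $\varinjlim R\rho_*$ to \eqref{eq:four}, and mark the results with a subscript $\infty$. They lie in degrees $0,\dots,2\dim W$. The complexes $B_\infty$ and $A_\infty$ are finite direct images of $\cK_W\boxtimes\cK_W$ and $\cK_W$.

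In case (1) these are coherent. The first two sequences then show that, modulo coherent sheaves,
\[
\cH^i(\fa_{1,\infty})\cong\cH^{i+1}((B^\sigma)_\infty)\cong\cH^{i+1}(\fa_{1,\infty}).
\]
By descending induction $\fa_{1,\infty}$ is coherent. The last two sequences give the same for $\fa_{2,\infty}$.

For (2), consider the cones of the maps $\mathcal G\to\mathcal G_\infty$ for the sheaves $\mathcal G$ in \eqref{eq:four}. They vanish for $A$ and $B$ by Proposition~\ref{prop:smooth}. The cone for $\fa_1$ is then bounded and equivalent to its own shift, so it is zero. The cone for $\fa_2$ vanishes as well. For (3), argue in the same way with the cones of $\mathcal G(\Spec k)\to R\Gamma(S_W,\mathcal G)$, noting that $\fa_1=\fa_2=0$ for $A=k$.
\end{proof}

\subsection{The local terms}

A $k$-point of $S_W$ is an effective zero-cycle of degree two. It is \emph{split} if it is $x+y$ with distinct $x,y\in W(k)$, and \emph{double} if it is $2x$. Otherwise it is a closed point of degree two, and is inert for $\cE_W$.

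The two orderings of a split point $z$ form a $\mathbb Z/2$-torsor. Let $o(z)$ be the induced $k$-torsor, and put
\[
\Or(W(k))=\sum_{z\text{ split}}o(z).
\]
A permutation of $W(k)$ acts on $\Or(W(k))$ as translation by its number of inversions modulo two.

\begin{prop}\label{prop:local}
Let $U$ be a smooth variety and $z\in S_U(k)$. If $z$ is split, there is an isomorphism $T_z(\bM(U))\cong o(z)$. Otherwise $T_z(\bM(U))$ has a distinguished element. These data are natural for open immersions of smooth varieties.
\end{prop}

\begin{proof}
Over $S_U^\circ$ we have $\bM(U)\simeq L(\cE_U)$. For inert $z$, apply Lemma~\ref{lem:inert} with $N=\cO$. For split $z$, \ref{T:fiber} gives $T_z(\bM(U))\cong T(L(\cE_{U,z}))$. Each ordering of $z$ identifies $\cE_{U,z}$ with $k\times k$, and so gives an element of this torsor. The two elements differ by $1$, by Lemma~\ref{lem:three}. This defines the isomorphism with $o(z)$.

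For double points, let $Y$ be the blow-up of the diagonal of $U\times U$. Put $H=Y/\sigma$, let $\cE$ be the direct image of $\cO_Y$ on $H$, and let $\nu\colon H\to S_U$ be the natural proper map. The scheme $Y$ is covered by the charts $\Spec B[I/t]$, where $\xi=a\otimes1$ and $t=\xi+\sigma\xi$. Such a ring is generated over $B$ by invariant fractions, so $\sigma\equiv1$ modulo $t$. For each element $e$, both $e'=(e+\sigma e)/t$ and $e+e'\xi$ are invariant. Hence $\cE$ is free over $\cO_H$ on this chart, with basis $1,\xi$.

By flat descent of regularity, $H$ is smooth. Also $s\colon\ell\to\cO_H$ is injective, and its image generates $I\cO_Y$. The derived direct image of $I^r\cO_Y$ on $U\times U$ is $I^r$. So $\bM(U)\simeq R\nu_*L(\cE)$, and \ref{T:push} and \ref{T:fiber} give
\[
T_z(\bM(U))\cong\sum_{\zeta\in H(k),\ \nu(\zeta)=z}T(L(\cE_\zeta)).
\]
If $z$ is double, each $\cE_\zeta$ has zero trace and is thus isomorphic to $k[x]/(x^2)$. We take the sum of the distinguished elements. All these constructions commute with open immersions.
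\end{proof}

For a smooth projective $X$, put $T(X)=T(R\Gamma\bM(X))$. Proposition~\ref{prop:local} and \ref{T:push} yield an isomorphism
\[
\lambda_X\colon T(X)\xrightarrow{\ \sim\ }\Or(X(k)).
\]

\subsection{Proofs of the parity theorems}

Let $g\colon X_1\dashrightarrow X_2$ be a birational map of smooth projective varieties, and let $W$ be a common modification. By Proposition~\ref{prop:limit}(2),
\[
R\Gamma\bM(X_1)\xrightarrow{\ \sim\ }R\Gamma\bM_\infty(W)\xleftarrow{\ \sim\ }R\Gamma\bM(X_2).
\]
This gives an isomorphism $g_*\colon T(X_1)\to T(X_2)$. It does not change when $W$ is replaced by a modification. Hence it is independent of $W$ and compatible with composition.

\begin{prop}\label{prop:compare}
Suppose that $g$ is coherent, and that $g$ and $g^{-1}$ are defined at all $k$-points. Then $\lambda_{X_2}\,g_*\,\lambda_{X_1}^{-1}$ is the isomorphism induced by the bijection $X_1(k)\to X_2(k)$.
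\end{prop}

\begin{proof}
Let $W$ be the graph, with projections $\pi_i$. The map $g$ is a local isomorphism at each $k$-point. So there is an open set $U\subset W$ that each $\pi_i$ maps isomorphically onto an open set $U_i\supset X_i(k)$, with $\pi_i^{-1}(U_i)=U$.

The system $P=\bM_\infty(W)$ is coherent by Proposition~\ref{prop:limit}(1), and $R\pi_{i*}P\simeq\bM(X_i)$. Thus
\[
T(X_i)\cong T(R\Gamma P)\cong\sum_{z\in S_W(k)}T_z(P).
\]
We describe $\lambda_{X_i}$ on the last sum in a way that does not depend on $i$.

The split and double points of $S_W$ lie in $S_U$, and correspond bijectively to those of $S_{X_i}$. Over $S_U$ we have $P\simeq\bM(U)$. By naturality, $\lambda_{X_i}$ is given on these summands by Proposition~\ref{prop:local} for $U$.

A closed point of $W$ of degree two cannot map to a $k$-point of $X_i$, since the fibers over $k$-points are $k$-points. So inert points of $S_W$ map to inert points of $S_{X_i}$. By \eqref{eq:product} and Lemma~\ref{lem:inert}, their torsors $T_z(P)$ have distinguished elements. Over $S_{X_i}^\circ$, the equivalence $\bM(X_i)\to R\pi_{i*}P$ is obtained by tensoring $\cO\to R\pi_{i*}N_W$ with $L(\cE_{X_i})$. By Lemma~\ref{lem:inert}, the distinguished elements above an inert point of $S_{X_i}$ add up to the one used in defining $\lambda_{X_i}$. This completes the description.
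\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:character}]
For $g\in\Bir(X)$, the automorphism $g_*$ of the $k$-torsor $T(X)$ is translation by an element $\varepsilon_X(g)\in k$. Compatibility with composition shows that $\varepsilon_X$ is a homomorphism and proves (1). Property (2) is Proposition~\ref{prop:compare}. In case (3) we have $R\Gamma\bM(X)=0$ by Proposition~\ref{prop:limit}(3). Every self-equivalence of the zero system is homotopic to the identity, so $\varepsilon_X=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:anydim}]
We may assume $X(k)\neq\emptyset$. Then $H^0(X,\cO_X)=k$, so $R\Gamma(X,\cO_X)=k$. In each case $g$ is coherent by Proposition~\ref{prop:coherent}, and hence even by Theorem~\ref{thm:character}.

It remains to see that $\BCr_n(k)$ induces all even permutations for $n\geq2$. We follow Cantat's strategy \cite{Can09}. A permutation group on $\PP^n(k)$ containing $\mathrm{PSL}_{n+1}(k)$ either preserves collinearity or contains the alternating group \cite{KM74,Bha81}. So one birational permutation that fails to preserve collinearity is enough.

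Identify $k^{n+1}$ with $\F_{q^{n+1}}=k(a)$. The map $x\mapsto\mathrm{Nm}(x)/x$ is given by forms of degree $n$. It induces a birational involution of $\PP^n$ that is defined at all $k$-points, because the norm does not vanish there. The points $1$, $a$, $1+a$ are collinear. Their inverses are not, since a linear relation among them would force $[k(a):k]\leq2$.
\end{proof}

\section{Maps of bounded degree over large fields}\label{sec:large}

Without local uniformization, we can still show that a power of Frobenius kills the non-coherent part of $\cK_W$. This suffices when $q$ is large.

Let $f$ be the absolute Frobenius, so that $F=f^m$. Squaring induces a map $\varphi\colon\mathcal G\to f_*\mathcal G$ on $\cK_W$ and on all the complexes built from \eqref{eq:four}. Say that a sheaf with such a map has \emph{level at most $e$} if $\varphi^e$ has coherent image. Say the same of a complex if it holds for all its cohomology sheaves. A bound on the level of a sheaf passes to subquotients and to higher direct images under proper morphisms. Levels are subadditive in extensions.

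\begin{lemma}\label{lem:level}
Let $W$ be the graph of a Cremona transformation of $\PP^n_k$ of degree at most $d$. The levels of $\cK_W$ and of the two complexes of $\bM_\infty(W)$ are bounded in terms of $n$ and $d$ only.
\end{lemma}

\begin{proof}
First let $W$ be any $n$-dimensional variety over a perfect field of characteristic two. We use Temkin's inseparable local uniformization \cite[Theorem~1.3.2]{Tem13}. For each $V\in\RZ(W)$, it provides a smooth affine variety $U$ and a dominant morphism $U\to W$, finite and purely inseparable on function fields, such that the extension of $V$ has a center on $U$. By quasi-compactness, finitely many $U_\nu$ suffice.

Choose $e_0$ such that the $2^{e_0}$-th powers of their coordinate functions are rational functions on $W$. Choose a modification $\rho\colon W'\to W$ on which these powers define morphisms to $\PP^1$. Then $W'$ has an open cover by sets $W'_\nu$ on which $f^{e_0}\rho$ factors through a dominant morphism to $U_\nu$. As in Proposition~\ref{prop:coherent}(4), for $j>0$ the map $\varphi^{e_0}$ sends $\cH^j(\cK_W)$ into the image of $R^j\rho_*(\tau_{<j}\cK_{W'})$. Repeat the construction to obtain a tower of $n$ modifications. Induction on $j$ bounds the level of $\cK_W$ in terms of $n$ and the exponents occurring in the tower.

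The graphs in the statement are geometrically integral and have bounded degree. So they occur as fibers, over finite fields, of one projective family with geometrically integral fibers over an $\F_2$-scheme of finite type. Construct a tower, with its open covers and smooth charts, over the perfect closure of a generic point of the base. These data spread out over a finite radicial cover of a nonempty open subset. Points with values in finite fields lift to that cover, so the level is bounded on the open subset. Noetherian induction gives a uniform bound for $\cK_W$.

The bound for $\bM_\infty(W)$ follows by the descending induction in Proposition~\ref{prop:limit}(1).
\end{proof}

Let $\mathcal T$ be the stable $\infty$-category of triples consisting of a diagram $M$ on $S_W$, a quasi-coherent complex $N$ on $S_W^\circ$, and an equivalence of diagrams $M|_{S_W^\circ}\simeq N\otimes L(\cE_W)$. The functor $f_*$ acts on $\mathcal T$, because $f^*\cE_W\cong\cE_W$. As in \eqref{eq:product}, the objects $P_{W'}=R\rho_*\bM(W')$ and their colimit $P=\bM_\infty(W)$ belong to $\mathcal T$, and squaring defines morphisms $\varphi$ in $\mathcal T$.

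\begin{lemma}\label{lem:factor}
For $W$ as in Lemma~\ref{lem:level}, there are an integer $e'$ depending only on $n$ and $d$, and a modification $W'$, such that $\varphi^{e'}\colon P\to f^{e'}_*P$ factors through $f^{e'}_*P_{W'}$ in $\mathcal T$.
\end{lemma}

\begin{proof}
Let $e$ be the bound from Lemma~\ref{lem:level}, and let $Q_{W'}$ be the cone of $P_{W'}\to P$. Each cohomology sheaf of $Q_{W'}$ is an extension of a kernel by a cokernel of this map on cohomology. The kernel is coherent, so it dies on a further modification. The cokernel is killed by $\varphi^e$ on a further modification, by the definition of level. Thus for each $W'$ there is a $W''$ such that $\varphi^e\colon Q_{W'}\to f_*^eQ_{W''}$ is zero on all cohomology sheaves.

The complexes lie in degrees $-1,\dots,2n$. So a composite of $2n+2$ such maps is null on each of $M_1$, $M_2$ and $N$. A morphism of diagrams that is null on both complexes is specified by homotopies along the two arrows, and the composite of two such morphisms is null. For the same reason, in the fiber product $\mathcal T$, the composite of two morphisms that are null on $M$ and on $N$ is null.

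Hence, for $e'=4(2n+2)e$ and a suitable $W'$, the map $\varphi^{e'}\colon Q_W\to f_*^{e'}Q_{W'}$ is null in $\mathcal T$. So is $P\to f_*^{e'}P\to f_*^{e'}Q_{W'}$, which gives the factorization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Take $m_0=e'+2$ and $m\geq m_0$. Let $g\in\BCr_n(k)$ have degree at most $d$ and graph $W\subset X_1\times X_2$, where $X_1=X_2=\PP^n$. Since $\varepsilon_{\PP^n}=0$, it suffices to prove the conclusion of Proposition~\ref{prop:compare} for $g$.

Put $P'=P_{W'}$, and let $b\colon P'\to P$ be the natural map. By Lemma~\ref{lem:factor}, $\varphi^{m-2}$ lifts to a map $a\colon P\to f_*^{m-2}P'$ in $\mathcal T$. The inclusions in \S\ref{sub:inv} hold already for $\varphi^2$, and the construction in Proposition~\ref{prop:system} is functorial. So $\theta\varphi^2$ and $\theta^2\varphi^2$ define operators from $P$ to $f_*^2P$. Their composite with $\varphi^{m-2}$ gives the operators of the system $P$. Composing them with $a$ instead, we obtain operators $\mu$ from $P$ to $F_*P'$ such that $b\mu$ is the system $P$.

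Give $P'$ the operators $\mu b$. It is a coherent system, and over $S_W^\circ$ it has the form $N'\otimes L(\cE_W)$. Although $P$ need not be coherent, its direct images on $S_{X_1}$, $S_{X_2}$ and $\Spec k$ are. So is its restriction to $S_U$, where $U$ is as in the proof of Proposition~\ref{prop:compare}. On each of these four schemes, \ref{T:cyclic} identifies the torsors of $P$ and $P'$, compatibly with \ref{T:push} and \ref{T:open}. Thus
\[
T(X_i)\cong T(R\Gamma P)\cong T(R\Gamma P')\cong\sum_{z\in S_W(k)}T_z(P').
\]
On the split and double summands, $\lambda_{X_i}$ is given by $T_z(P')\cong T_z(\bM(U))$ and Proposition~\ref{prop:local}. On the inert summands it is given by the distinguished elements, by Lemma~\ref{lem:inert}, because $a$ and $b$ are morphisms in $\mathcal T$. Neither description depends on $i$, so $g$ is even.
\end{proof}

\begin{thebibliography}{ALNZ22}

\bibitem[ALNZ22]{ALNZ22} S.~Asgarli, K.-W.~Lai, M.~Nakahara and S.~Zimmermann, \emph{Bijective Cremona transformations of the plane}, Selecta Math. (N.S.) \textbf{28} (2022); arXiv:1910.05302.

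\bibitem[Bar79]{Bar79} W.~Bartenwerfer, \emph{Die h\"oheren metrischen Kohomologiegruppen affinoider R\"aume}, Math. Ann. \textbf{241} (1979), 11--34.

\bibitem[Ber76]{Ber76} E.~R.~Berlekamp, \emph{An analog to the discriminant over fields of characteristic two}, J. Algebra \textbf{38} (1976), 315--317.

\bibitem[Bha81]{Bha81} P.~Bhattacharya, \emph{On groups containing the projective special linear group}, Arch. Math. (Basel) \textbf{37} (1981), 295--299.

\bibitem[Can09]{Can09} S.~Cantat, \emph{Birational permutations}, C. R. Math. Acad. Sci. Paris \textbf{347} (2009), 1289--1294.

\bibitem[CP19]{CP19} V.~Cossart and O.~Piltant, \emph{Resolution of singularities of arithmetical threefolds}, J. Algebra \textbf{529} (2019), 268--535.

\bibitem[CR11]{CR11} A.~Chatzistamatiou and K.~R\"ulling, \emph{Higher direct images of the structure sheaf in positive characteristic}, Algebra Number Theory \textbf{5} (2011), 693--775.

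\bibitem[Ful78]{Ful78} W.~Fulton, \emph{A fixed point formula for varieties over finite fields}, Math. Scand. \textbf{42} (1978), 189--196.

\bibitem[GLU21]{GLU21} A.~Genevois, A.~Lonjou and C.~Urech, \emph{Cremona groups over finite fields, Neretin groups, and non-positively curved cube complexes}, arXiv:2110.14605.

\bibitem[HSS17]{HSS17} M.~Hoyois, S.~Scherotzke and N.~Sibilla, \emph{Higher traces, noncommutative motives, and the categorified Chern character}, Adv. Math. \textbf{309} (2017), 97--154.

\bibitem[H\"ub21]{Hub21} K.~H\"ubner, \emph{The adic tame site}, Doc. Math. \textbf{26} (2021).

\bibitem[KM74]{KM74} W.~M.~Kantor and T.~P.~McDonough, \emph{On the maximality of $\mathrm{PSL}(d+1,q)$, $d\geq2$}, J. London Math. Soc. (2) \textbf{8} (1974), 426.

\bibitem[KP20]{KP20} G.~Kondyrev and A.~Prikhodko, \emph{Categorical proof of holomorphic Atiyah--Bott formula}, J. Inst. Math. Jussieu \textbf{19} (2020).

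\bibitem[MRS26]{MRS26} A.~Merici, K.~R\"ulling and S.~Saito, \emph{Birational and $\mathbf A^1$-invariant lattices in the cohomology of the structure sheaf over non-archimedean fields}, arXiv:2605.22046.

\bibitem[Tem10]{Tem10} M.~Temkin, \emph{Stable modification of relative curves}, J. Algebraic Geom. \textbf{19} (2010), 603--677.

\bibitem[Tem13]{Tem13} M.~Temkin, \emph{Inseparable local uniformization}, J. Algebra \textbf{373} (2013), 65--119.

\bibitem[vdP82]{vdP82} M.~van der Put, \emph{Cohomology on affinoid spaces}, Compositio Math. \textbf{45} (1982), 165--198.

\end{thebibliography}
\end{document}
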